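\documentclass[11pt,leqno,a4paper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\up}{\big\uparrow}
\newcommand{\bmu}{\boldsymbol{\mu}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Sylow permutation characters of $\fS_n$]{A short proof of the Giannelli--Law theorem on Sylow permutation characters of $\fS_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd prime $p$, Giannelli and Law found all irreducible representations of the symmetric group $\fS_n$ in which a Sylow $p$-subgroup fixes a non-zero vector. We give a short proof of their theorem, including its exceptional cases at $p=3$. The proof uses only classical rules for characters of $\fS_n$ and needs no computer calculation.
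\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this article is to give a simpler proof of a theorem of Giannelli and Law \cite[Theorem A]{GL18}, which settled a question of Zalesski. Let $P_n$ be a Sylow $p$-subgroup of the symmetric group $\fS_n$, and let $\chi^\lambda$ be the irreducible character of $\fS_n$ labelled by a partition $\lambda\vdash n$.

\begin{thmA}[Giannelli--Law]
Let $p$ be an odd prime and let $\lambda\vdash n$. Then $\chi^\lambda$ has multiplicity zero in $(\triv_{P_n})\up^{\fS_n}$ in precisely the following cases:
\begin{itemize}
\item[(a)] $n=p^k$ with $k\ge1$, and $\lambda$ is $(n-1,1)$ or $(2,1^{n-2})$;
\item[(b)] $p=3$, and $\lambda$ is one of
$$(2,2),\ \ (3,2,1),\ \ (5,4),\ \ (2^4,1),\ \ (4,3,2),\ \ (3^2,2,1),\ \ (5,5),\ \ (2^5).$$
\end{itemize}
\end{thmA}

The proof in \cite{GL18} starts with prime powers and the decomposition $P_{p^{k+1}}=P_{p^k}\wr P_p$. Its main task is to find, for each $2\le r\le p$, the characters of $\fS_{rp^k}$ that have a suitable constituent on $\fS_{p^k}^{\times r}$. This is done with an operator that rescales partitions, together with several tables of cases. A further induction on the $p$-adic digit sum handles general $n$. The range $n\le27$ for $p=3$ is checked computationally, and the partitions of $25$ for $p=5$ are left to direct verification. Subsequent papers treat other characters of $P_n$ \cite{GL21,GL25,L} and the prime $2$ \cite{LO,V}, but we know of no other proof of Theorem A.

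We decompose the wreath product at the other end, as $P_{pm}=P_p\wr P_m$, with $m$ arbitrary. In a representation of $\fS_{pm}$, the vectors fixed by $P_p^{\times m}$ form an $\fS_m$-module $W$, and we apply Theorem A inductively to $W$. For most $m$ it is then enough that $W\neq0$. For the remaining $m$ it is enough that $W$ has a non-zero summand induced from a proper Young subgroup. Both conditions are easy to check, since the pieces into which $\lambda$ has to be cut have only $p$ boxes, however large $n$ is. For $p\ge5$ this is the whole argument. For $p=3$ we also use Pieri's rule, and we evaluate five characters of $\fS_9$ by hand.

Several ingredients come from earlier work. The idea of using a constituent whose factors are not all equal is due to Giannelli and Law: the case $m=p$ of our Proposition~\ref{prop:reduction}(ii) is \cite[Proposition 3.5]{GL18}. The module $W$ is a sum of deflations in the sense of \cite{EPW}, and deflations were applied to Sylow restrictions by Law and Okitani \cite{LO}. Lemma~\ref{lem:base} appears in both \cite{GL18} and \cite{Su}. Lemma~\ref{lem:contain} is a variant of Sundaram's \cite[Lemma 3.3]{Su}, and Proposition~\ref{prop:split} is a case of a statement in \cite[Section 3]{Su}. The arguments there rest on a case analysis of Littlewood--Richardson fillings, which we avoid by evaluating a skew character at a $p$-cycle. None of these results is assumed below. We use only the textbook facts recalled in Section~\ref{sec:prelim}.

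\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Characters and Sylow $p$-subgroups of $\fS_n$}
Fix an odd prime $p$. We identify partitions with their Young diagrams and write $\lambda'$ for the conjugate of $\lambda$. Let $V^\lambda$ be a module affording $\chi^\lambda$.

We call $\lambda\vdash n$ \emph{good} if $P_n$ fixes a non-zero vector of $V^\lambda$, and \emph{exceptional} if it is listed in Theorem A. By Frobenius reciprocity, the theorem says that the good partitions are exactly the non-exceptional ones. The exceptional partitions are closed under conjugation. So are the good ones, because $\chi^{\lambda'}=\mathrm{sgn}\cdot\chi^\lambda$ and $|P_n|$ is odd. In particular $(n)$ and $(1^n)$ are good.

Comparing orders shows that we may take
\begin{align}
P_{qm}&=P_q\wr P_m &&\text{if $q$ is a power of $p$,}\label{eq:wreath}\\
P_n&=P_{n-a}\times P_a &&\text{if $a$ is the largest power of $p$ dividing $n$.}\label{eq:product}
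\end{align}
Thus $P_n=P_{n-1}$ when $p\nmid n$.

\subsection{The Littlewood--Richardson and Murnaghan--Nakayama rules}
For this subsection see \cite[Sections 7.15, 7.17, 7.18 and A1.3]{St}. We write $\mu^1*\cdots*\mu^m$ for the character induced from $\chi^{\mu^1}\times\cdots\times\chi^{\mu^m}$ on a Young subgroup, and say that $\lambda$ \emph{occurs} in a character if $\chi^\lambda$ is a constituent of it. The product $*$ is associative and commutative. For $\mu\subset\lambda$, the skew character $\chi^{\lambda/\mu}$ is defined by $\langle\chi^{\lambda/\mu},\chi^\nu\rangle=\langle\chi^\lambda,\mu*\nu\rangle$.

The \emph{Littlewood--Richardson rule} says that this multiplicity counts the fillings of $\lambda/\mu$ of type $\nu$. Such a filling has $\nu_i$ entries $i$, weakly increasing rows and strictly increasing columns. Moreover, when the rows are read from right to left, starting at the top, the number of entries $i+1$ read never exceeds the number of entries $i$ read. We use two consequences.
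\begin{itemize}
\item Numbering each column of $\lambda/\mu$ by $1,2,\dots$ from the top gives such a filling, the \emph{column filling}. So whenever $\mu\subset\lambda$, the partition $\lambda$ occurs in $\mu*\nu$ for some $\nu$.
\item (\emph{Pieri's rule.}) The partitions occurring in $\mu*(a)$ are those obtained from $\mu$ by adding $a$ boxes in distinct columns. For $\mu*(1^a)$ the boxes are added in distinct rows.
\end{itemize}

The \emph{Murnaghan--Nakayama rule} gives the value of $\chi^{\lambda/\mu}$ at a cycle of length $|\lambda|-|\mu|$. The value is $(-1)^{r-1}$ if $\lambda/\mu$ is connected, contains no $2\times2$ square and has $r$ rows. For every other shape it is $0$.

\subsection{Exceptional partitions}
Two distinct partitions are \emph{neighbours} if one is obtained from the other by moving a single box.

\begin{lem}\label{lem:neighbours}
If two exceptional partitions are neighbours, then $p=3$ and they are $(4,3,2)$ and $(3^2,2,1)$.
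\end{lem}

\begin{proof}
Corresponding parts of neighbours differ by at most $1$, and so do their numbers of rows. No other pair of partitions of equal size in the list has both properties.
\end{proof}

\section{The reduction from $\fS_{qm}$ to $\fS_m$}\label{sec:reduction}

This section contains the inductive step, Proposition~\ref{prop:reduction}. We first record the base case.

\begin{lem}\label{lem:base}
Theorem A holds for $n\le p$.
\end{lem}

\begin{proof}
The group $P_n$ is trivial for $n<p$. For $\lambda\vdash p$ and a $p$-cycle $\sigma$, we have
$$p\cdot\dim(V^\lambda)^{P_p}=\chi^\lambda(1)+(p-1)\chi^\lambda(\sigma).$$
By the Murnaghan--Nakayama rule this vanishes exactly when $\lambda=(p-j,1^j)$ with $j$ odd and with degree $\binom{p-1}{j}$ equal to $p-1$. This means that $j\in\{1,p-2\}$.
\end{proof}

\begin{lem}\label{lem:induced}
If $\alpha$ and $\beta$ are non-empty partitions, then some non-exceptional partition occurs in $\alpha*\beta$.
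\end{lem}

\begin{proof}
Let $\alpha$ have $k$ rows and $\beta$ have $l$ rows, where we may assume $k\ge l$. Put $\nu=(\alpha_1+\beta_1,\alpha_2+\beta_2,\dots)$. Writing $i$ in every box of row $i$ of $\nu/\alpha$ gives a filling of type $\beta$. Now move the last box of row $l$, with its entry, to position $(k+1,1)$. This gives a filling of $\tilde\nu/\alpha$ of type $\beta$, where $\tilde\nu$ is a neighbour of $\nu$ with one more row. So $\nu$ and $\tilde\nu$ both occur in $\alpha*\beta$.

If both are exceptional, then $\nu=(4,3,2)$ and $\tilde\nu=(3^2,2,1)$ by Lemma~\ref{lem:neighbours}. Hence $l=1$, which forces $\alpha=(3,3,2)$ and $\beta=(1)$. In that case the non-exceptional partition $(3^3)$ also occurs.
\end{proof}

\begin{defn}
Let $q>1$ be a power of $p$ and let $\lambda\vdash qm$. A \emph{$q$-splitting} of $\lambda$ is a sequence $(\mu^1,\dots,\mu^m)$ of good partitions of $q$ such that $\lambda$ occurs in $\mu^1*\cdots*\mu^m$. It is \emph{mixed} if the $\mu^i$ are not all equal.
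\end{defn}

Restricting to $\fS_q^{\times m}$, we see that $\lambda$ has a $q$-splitting if and only if $P_q^{\times m}$ fixes a non-zero vector of $V^\lambda$. In particular, every good partition of $qm$ has one.

\begin{prop}\label{prop:reduction}
Let $q>1$ be a power of $p$, and assume Theorem A for $\fS_m$. A partition $\lambda\vdash qm$ is good in each of the following cases:
\begin{itemize}
\item[(i)] $\lambda$ has a $q$-splitting, and no partition of $m$ is exceptional;
\item[(ii)] $\lambda$ has a mixed $q$-splitting.
\end{itemize}
\end{prop}

\begin{proof}
Let $W$ be the subspace of $V^\lambda$ fixed by $P_q^{\times m}$. The top group $\fS_m$ of $\fS_q\wr\fS_m$ normalises $P_q^{\times m}$ and so acts on $W$. By \eqref{eq:wreath},
$$(V^\lambda)^{P_{qm}}=W^{P_m}.$$
It therefore suffices to find a constituent of the $\fS_m$-module $W$ with a non-exceptional label. In case (i) we have $W\ne0$, and any constituent will do.

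Decomposing $V^\lambda$ into isotypic components for $\fS_q^{\times m}$ gives $W=\bigoplus_{\bmu}W_{\bmu}$, where $\bmu$ runs over the $q$-splittings of $\lambda$ and each $W_{\bmu}$ is non-zero. The group $\fS_m$ permutes these summands as it permutes the sequences $\bmu$. In case (ii), take a mixed $\bmu$ and let $I\le\fS_m$ be its stabiliser. The summands in the orbit of $W_{\bmu}$ form a submodule of $W$ induced from $I$. Since $I$ preserves the set $\{i:\mu^i=\mu^1\}$, it lies in a Young subgroup $\fS_b\times\fS_{m-b}$ with $0<b<m$. By transitivity of induction, the character of $W$ contains some $\alpha*\beta$ with $\alpha\vdash b$ and $\beta\vdash m-b$. Now apply Lemma~\ref{lem:induced}.
\end{proof}

For $p\ge5$, the splittings we need are supplied by the next statement, which is proved in Section~\ref{sec:split}.

\begin{prop}\label{prop:split}
If $p\ge5$ and $m\ge2$, then every partition of $pm$ has a $p$-splitting.
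\end{prop}

\section{The proof of Proposition~\ref{prop:split}}\label{sec:split}

In this section $p\ge5$. Call a partition \emph{thick} if it contains $(2,2)$ or $(3,1,1)$. The partitions of $n$ that are not thick are $(n)$, $(n-1,1)$ and their conjugates. In particular, no thick partition is exceptional.

\begin{lem}\label{lem:contain}
Let $\lambda\vdash n$ and $5\le N<n$. Then $\lambda$ contains a non-exceptional partition of $N$, which can be chosen thick if $\lambda$ is thick.
\end{lem}

\begin{proof}
If $\lambda$ is thick, enlarge $(2,2)$ or $(3,1,1)$ inside $\lambda$, one box at a time, until it has $N$ boxes. Otherwise $\lambda$ contains $(N)$ or $(1^N)$.
\end{proof}

\begin{lem}\label{lem:skew}
Suppose that $\lambda/\mu$ has $p$ boxes and that no good partition occurs in $\chi^{\lambda/\mu}$. Then $\lambda/\mu$ is connected and has a row or column of exactly $p-1$ boxes.
\end{lem}

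\begin{proof}
By Lemma~\ref{lem:base}, every constituent of $\chi^{\lambda/\mu}$ is $\chi^{(p-1,1)}$ or $\chi^{(2,1^{p-2})}$. Both take the value $-1$ at a $p$-cycle. The Murnaghan--Nakayama rule therefore shows that $\lambda/\mu$ is connected and that $\chi^{\lambda/\mu}$ is irreducible. Conjugating if necessary, we may assume that $\chi^{\lambda/\mu}=\chi^{(2,1^{p-2})}$. The column filling then has type $(2,1^{p-2})$, so the longest column has $p-1$ boxes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Let $\lambda\vdash pm$, and first let $m=2$. It suffices to find a good partition $\mu\subset\lambda$ of $p$ for which the conclusion of Lemma~\ref{lem:skew} fails.

If $\lambda_1>p$, take $\mu=(p)$. As $\lambda_2<p$, the shape $\lambda/\mu$ is either disconnected or a single row of $p$ boxes. The case $\lambda'_1>p$ is symmetric. If $\lambda_1,\lambda_1'\le p$, then $\lambda$ is not a hook, so we can choose $\mu\vdash p$ with $(2,2)\subset\mu\subset\lambda$. This $\mu$ is good by Lemma~\ref{lem:base}. The first two rows of $\lambda/\mu$ have at most $p-2$ boxes each, and every later row has at most $\lambda_3\le 2p/3<p-1$ boxes. The same bounds hold for columns. This settles $m=2$.

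For $m>2$, Lemmas~\ref{lem:contain} and~\ref{lem:base} give a good partition $\mu\subset\lambda$ of $p$. Then $\lambda$ occurs in $\mu*\nu$ for some $\nu\vdash p(m-1)$. By induction $\nu$ has a $p$-splitting, and we adjoin $\mu$ to it.
\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

If $n=p^k$, then $P_n$ is transitive, so its fixed space in the natural permutation module $V^{(n)}\oplus V^{(n-1,1)}$ has dimension $1$. Hence the partitions in part (a) of Theorem A are not good, for any odd $p$.

\begin{prop}\label{prop:large}
Theorem A holds for $p\ge5$.
\end{prop}

\begin{proof}
We show by induction on $n$ that every non-exceptional $\lambda\vdash n$ is good. By Lemma~\ref{lem:base} we may assume $n>p$. If $p\nmid n$, then $P_n=P_{n-1}$, and by Lemma~\ref{lem:contain} and induction $\lambda$ contains a good partition of $n-1$. So $\lambda$ is good.

Now let $n=pm$ with $m\ge2$. If $m$ is not a power of $p$, apply Propositions~\ref{prop:split} and~\ref{prop:reduction}(i). If $m$ is a power of $p$, then $\lambda$ is $(n)$, $(1^n)$ or thick, and we may assume that it is thick. Choose a thick partition $\mu\subset\lambda$ of $p$, and $\nu$ such that $\lambda$ occurs in $\mu*\nu$. Since
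$$|\nu|=p(m-1)>(p-1)^2,$$
the partition $\nu$ contains some $\tau\in\{(p),(1^p)\}$. So $\lambda$ occurs in $\mu*\tau*\rho$ for some $\rho\vdash p(m-2)$. As $m-2\ge3$, Proposition~\ref{prop:split} gives a $p$-splitting of $\rho$. Adjoining the distinct good partitions $\mu$ and $\tau$ yields a mixed $p$-splitting of $\lambda$, and Proposition~\ref{prop:reduction}(ii) applies.
\end{proof}

From now on $p=3$. The good partitions of $3$ are $(3)$ and $(1^3)$. We begin with the small degrees, which account for part (b) of the theorem.

\begin{lem}\label{lem:small}
Theorem A holds for $n=6$ and $n=9$, and no exceptional partition is good.
\end{lem}

\begin{proof}
Since $P_6=P_3\times P_3$, the good partitions of $6$ are those occurring in
$$(3)*(3)=\chi^{(6)}+\chi^{(5,1)}+\chi^{(4,2)}+\chi^{(3,3)}\quad\text{or}\quad(3)*(1^3)=\chi^{(4,1^2)}+\chi^{(3,1^3)},$$
and their conjugates. Only $(3,2,1)$ is missing.

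By Pieri's rule the partitions
\begin{gather*}
(7,1^2),\ \ (6,2,1),\ \ (6,1^3),\ \ (5,3,1),\ \ (5,2,1^2),\\
(5,1^4),\ \ (4^2,1),\ \ (4,3,1^2),\ \ (3^2,1^3)
\end{gather*}
occur in $(3)*(3)*(1^3)$, so they are good by Proposition~\ref{prop:reduction}(ii). Up to conjugation, the other partitions of $9$ are $(9)$ and $(8,1)$, which we have already dealt with, and the five in the table below. The table gives the number of elements of each cycle type in $P_9=P_3\wr P_3$ and the character values, which follow from the Murnaghan--Nakayama rule. The last column is the average over the $81$ elements of $P_9$.
$$
\begin{array}{c|rrrrr|c}
\text{cycle type}&(1^9)&(3,1^6)&(3^2,1^3)&(3^3)&(9)&\\
\text{elements of }P_9&1&6&12&26&36&\dim(V^\lambda)^{P_9}\\
\hline
(7,2)&27&9&0&0&0&1\\
(6,3)&48&6&0&3&0&2\\
(3^3)&42&-6&0&6&0&2\\
(5,4)&42&0&3&-3&0&0\\
(4,3,2)&168&-15&0&-3&0&0
\end{array}
$$
This settles $n=9$. Finally, $P_4=P_3$ and $P_{10}=P_9$, while $\chi^{(2,2)}$ and $\chi^{(5,5)}$ restrict to $\chi^{(2,1)}$ and $\chi^{(5,4)}$. So $(2,2)$, $(5,5)$ and $(2^5)$ are not good.
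\end{proof}

\begin{lem}\label{lem:pieri}
Let $a$ be the largest power of $3$ dividing $n$. Suppose that $a<n$, and assume Theorem A for $\fS_{n-a}$. Then every non-exceptional $\lambda\vdash n$ with $\lambda_1>a$ is good.
\end{lem}

\begin{proof}
Let $X$ be the set of partitions obtained from $\lambda$ by removing $a$ boxes, with at most $\lambda_i-\lambda_{i+1}$ of them from row $i$. By Pieri's rule, $\lambda$ occurs in $\mu*(a)$ for every $\mu\in X$. So by \eqref{eq:product} it suffices to find a non-exceptional member of $X$. The bounds $\lambda_i-\lambda_{i+1}$ add up to $\lambda_1>a$.

Suppose that $\lambda$ is not a rectangle, so that at least two of the bounds are positive. Given any member of $X$, we can then remove one box fewer from some row and one box more from another. Thus $X$ contains two neighbours. If both are exceptional, they are $(4,3,2)$ and $(3^2,2,1)$ by Lemma~\ref{lem:neighbours}, which forces $\lambda_2=3$ and $\lambda_3\in\{2,3\}$. Then $X$ contains $(4,2,2,1)$ if $\lambda_3=2$, and $(3^3)$ if $\lambda_3=3$. Neither is exceptional.

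If $\lambda=(c^d)$, then $\mu=(c^{d-1},c-a)\in X$. The only exceptional partitions whose parts are all equal apart from a smaller last part are $(3^k-1,1)$, $(5,4)$ and $(2^4,1)$. If $\mu=(3^k-1,1)$, then $a=3^k-2$ is a power of $3$, so $k=1$. Hence $\mu$ can be exceptional only when $\lambda$ is $(2,2)$, $(5,5)$ or $(2^5)$, and these are excluded by hypothesis.
\end{proof}

\begin{prop}\label{prop:three}
Theorem A holds for $p=3$.
\end{prop}

\begin{proof}
We use induction on $n$. By Lemmas~\ref{lem:base} and~\ref{lem:small} we may assume that $n\notin\{1,2,3,6,9\}$, and we need only show that a non-exceptional $\lambda\vdash n$ is good. Conjugating if necessary, we have $\lambda_1\ge\lambda_1'$ and hence $\lambda_1^2\ge n$. Let $a$ be the largest power of $3$ dividing $n$. By Lemma~\ref{lem:pieri} we may assume that $\lambda_1\le a$. Then $n\le a^2$, and so $a\ge9$ and $n\ge18$.

Suppose that $\lambda$ has at least three rows. Since $\lambda_1>4$, it contains $(4,1,1)$, and so it occurs in $(3)*(1^3)*\nu$ for some $\nu\vdash n-6$. Now $n-6\ge12$ and $n-6\equiv3\pmod 9$, so $\nu$ is not exceptional. By induction $\nu$ is good and therefore has a $3$-splitting. Thus $\lambda$ has a mixed $3$-splitting, and it is good by Proposition~\ref{prop:reduction}(ii).

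Suppose finally that $\lambda=(n-j,j)$. Then $n\le2\lambda_1\le2a$. If $n=2a$, then $\lambda=(a,a)$ occurs in $(a)*(a)$ and is good by \eqref{eq:product}. Otherwise $n=a=3q$ with $q\ge9$, and we may assume $2\le j\le 3q/2$. Put $i=\max\{2,j-q\}$. Then
$$2\le i\le q-2\qquad\text{and}\qquad i\le j\le 2q-i\le 3q-j.$$
By Pieri's rule, $(2q-i,i)$ occurs in $(q-2,2)*(q)$ and $\lambda$ occurs in $(2q-i,i)*(q)$. The partition $(q-2,2)$ is good by induction, so $\big((q-2,2),(q),(q)\big)$ is a mixed $q$-splitting of $\lambda$. Proposition~\ref{prop:reduction}(ii), with $m=3$, shows that $\lambda$ is good.
\end{proof}

Propositions~\ref{prop:large} and~\ref{prop:three} together prove Theorem A.

\begin{thebibliography}{GL25}

\bibitem[EPW]{EPW}
A. Evseev, R. Paget and M. Wildon, Character deflations and a generalization of the Murnaghan--Nakayama rule, \emph{J. Group Theory} \textbf{17} (2014), 1035--1070.

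\bibitem[GL18]{GL18}
E. Giannelli and S. Law, On permutation characters and Sylow $p$-subgroups of $\fS_n$, \emph{J. Algebra} \textbf{506} (2018), 409--428. Numbering as in arXiv:1712.02642.

\bibitem[GL21]{GL21}
E. Giannelli and S. Law, Sylow branching coefficients for symmetric groups, \emph{J. London Math. Soc.} (2) \textbf{103} (2021), 697--728.

\bibitem[GL25]{GL25}
E. Giannelli and S. Law, Sylow branching trees for symmetric groups, \emph{Trans. Amer. Math. Soc.} \textbf{378} (2025), 7733--7776.

\bibitem[L]{L}
S. Law, Positivity of Sylow branching coefficients of symmetric groups, arXiv:2212.06650.

\bibitem[LO]{LO}
S. Law and Y. Okitani, On plethysms and Sylow branching coefficients, arXiv:2110.14552.

\bibitem[St]{St}
R. P. Stanley, \emph{Enumerative Combinatorics, Volume 2}, Cambridge University Press, 1999.

\bibitem[Su]{Su}
S. Sundaram, On conjugacy classes of $S_n$ containing all irreducibles, \emph{Israel J. Math.} \textbf{225} (2018), 321--342. Numbering as in arXiv:1607.08581.

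\bibitem[V]{V}
L. Vanzi, Part bounds for the Sylow permutation characters of $S_n$, arXiv:2607.02433.

\end{thebibliography}

\end{document}
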